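\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[title]{appendix}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\tv}{\mathrm{TV}}
\newcommand{\LL}[1]{\mathbf{L^{#1}}}
\newcommand{\Ll}{\mathbf{L^1_{loc}}}
\newcommand{\C}[1]{\mathbf{C^{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial_t}
\newcommand{\px}{\partial_x}
\newcommand{\lu}{\underline u}
\newcommand{\uu}{\overline u}
\DeclareMathOperator{\sgn}{sgn}

\title{Existence, uniqueness and non-uniqueness\\ for a multiscale model of traffic regulation}
\author{Claude}
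\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An autonomous vehicle with desired speed $u(t)$ acts on traffic as a moving bottleneck. The corresponding PDE-ODE model is known to have solutions when $u$ and the initial density have bounded variation. We prove existence for all measurable data and controls. We then prove uniqueness and continuous dependence, for every initial density, when $u$ has bounded variation and stays away from the free-flow speed. Bounded variation can be replaced by the existence of right limits if and only if the speed law $v$ makes $\rho v'(\rho)$ non-increasing. In general uniqueness is false: for every uniformly concave flux, it fails for some datum and control of bounded variation.
\end{abstract}

\textit{Key Words:} Conservation laws; PDE-ODE system; moving bottlenecks; measurable controls; Hopf--Lax formula; uniqueness.

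\textit{AMS Subject Classifications:} 35L65, 35F21, 90B20.

\section{Introduction}

A single autonomous vehicle (AV) can change the behavior of the traffic around it, as field experiments have shown~\cite{Stern}. To design such actions at the macroscopic level, one needs a model in which every admissible control produces an evolution, and one needs to know when that evolution is determined by the control.

We study these questions for the moving bottleneck model of Delle Monache and Goatin~\cite{DMG14}. It couples the Lighthill-Whitham-Richards (LWR) equation~\cite{LW,Ri} with an ODE for the vehicle, through a flux constraint of the type introduced in~\cite{CG}. For a constant desired speed and data of bounded variation (BV), existence was obtained in~\cite{DMG14,LP21}. Uniqueness and Lipschitz dependence in that setting were obtained, for the quadratic flux, by Liard and Piccoli~\cite{LP19}. Garavello, Goatin, Liard and Piccoli~\cite{GGLP} turned the desired speed into a control $u(t)$ and proved existence when both $u$ and the initial density are integrable and BV. The later existence theorems for two-phase and multi-lane models~\cite{GM,GP} keep both BV assumptions. Bounded data have been treated when the trajectory is prescribed~\cite{Sy22}, or when its speed depends on a spatial average of the density~\cite{Sy21}. For the local model with a time-dependent control, we know of no existence result beyond BV and of no uniqueness result.

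We prove three theorems. Below, $v$ is the speed law and $V=v(0)$ is the free-flow speed. Theorem~\ref{th:exist} gives existence for every measurable initial density and every measurable control, together with compactness of the set of solutions. Theorem~\ref{th:unique} gives uniqueness, for every initial density, if $u$ is locally BV and its right limits are smaller than $V$. When $\rho v'(\rho)$ is non-increasing, as for the quadratic flux, it is enough that these right limits exist and are smaller than $V$. Continuous dependence follows, and so does uniqueness for a generic measurable control. The continuity is qualitative: we do not extend the Lipschitz estimate of~\cite{LP19}. Finally, Theorem~\ref{th:non} shows that uniqueness can fail if any one of these hypotheses is removed, even at a single time. In particular, the Cauchy problem is not well posed in the class considered in~\cite{GGLP}.

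Instead of wave-front tracking, we use the cumulative vehicle count and its Hopf--Lax representation. This description of moving bottlenecks is familiar in the transportation literature~\cite{Dag,CB}. Existence rests on the fact that, at almost every time, a wave which slows the AV down cannot have been emitted recently by the AV itself. Such a wave obeys Oleinik's estimate, which replaces the BV bound on the AV speed. For uniqueness with BV controls, we measure the gap between two trajectories by the integral of $\max\{\rho,v^{-1}(u)\}$, a subsolution whose transport speed is exactly the AV speed. For controls with right limits we combine Oleinik's estimate with an argument of Nagumo type. Oleinik's estimate was used in a similar way in~\cite{FMO} for particles which do not act on the flow; see also~\cite{CM} for such passive vehicles. The main counterexample comes from an instability. The AV can convert a small displacement relative to a shock into a low-density pocket, and then gain ground by driving through this pocket repeatedly.

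Section~\ref{se:model} presents the model. Section~\ref{se:cauchy} is devoted to the Cauchy problem: Subsection~\ref{sse:rep} contains the representation formula, Subsection~\ref{sse:exist} the existence theorem, and Subsection~\ref{sse:unique} the uniqueness theorem. The counterexamples are built in Section~\ref{se:non}. Two technical lemmas on traces are proved in Appendix~\ref{app}.

\section{Description of the model}\label{se:model}

Let $\rho=\rho(t,x)\in[0,R]$ be the traffic density and $f(\rho)=\rho v(\rho)$ the flux. Throughout the paper we assume:
\begin{itemize}
\item[\textbf{(F)}] $f\in\C2([0,R])$, $f(0)=f(R)=0$, and $-B\le f''\le-\beta$ for some $B,\beta>0$.
\end{itemize}
Since $v(\rho)=\int_0^1f'(\lambda\rho)\,d\lambda$, the function $v$ is $\C1$, with $v'\le-\beta/2$ and $f'\le v$. It maps $[0,R]$ onto $[0,V]$, where $V=v(0)=f'(0)$. Fix a capacity reduction rate $\alpha\in\,]0,1[$ and set
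\[
L(w)=\max_{\kappa\in[0,R]}\big(f(\kappa)-w\kappa\big),\qquad
F(w)=\max_{\kappa\in[0,\alpha R]}\big(\alpha f(\kappa/\alpha)-w\kappa\big)=\alpha L(w).
\]
Both functions are non-increasing and $R$-Lipschitz. They are positive for $w<V$ and vanish at $V$. With $y(t)$ the position of the AV and $u(t)\in[0,V]$ its desired speed, the model of~\cite{GGLP} reads
\begin{subequations}\label{eq:model}
\begin{align}
&\pt\rho+\px f(\rho)=0,\label{eq:LWR}\\
&\dot y(t)=\min\{u(t),v(\rho(t,y(t)_+))\},\\
&f(\rho(t,y(t)_\pm))-\dot y(t)\rho(t,y(t)_\pm)\le F(\dot y(t)),\\
&\rho(0,\cdot)=\rho_0,\qquad y(0)=y_0.
\end{align}
\end{subequations}
The subscripts $\pm$ denote one-sided limits, and we abbreviate $\rho_\pm(t)=\rho(t,y(t)_\pm)$.

Some statements involve the following additional condition, which also appears in the study of follow-the-leader approximations~\cite{DR}.
\begin{itemize}
\item[\textbf{(M)}] The function $\rho\mapsto\rho v'(\rho)=f'(\rho)-v(\rho)$ is non-increasing on $[0,R]$.
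\end{itemize}
It holds for every concave $v$. The law $v(\rho)=(1-\rho)/(1+2\rho)$ on $[0,1]$ satisfies (F) but not (M).

We shall also use
\[
\Gamma(\tau,z)=\max_{\kappa\in[0,R]}\big(\tau f(\kappa)-z\kappa\big),\qquad \tau\ge0,\ z\in\R.
\]
This function is convex, positively homogeneous and Lipschitz, with $-R\le\partial_z\Gamma\le0$. For $\tau>0$ it equals $\tau L(z/\tau)$ and is $\C1$, with gradient $(f(\kappa),-\kappa)$, where $\kappa$ is the maximizer. At $z=\tau f'(\kappa)$ the maximizer is $\kappa$. Outside the cone $\tau f'(R)<z<\tau V$ we have $\Gamma(\tau,z)=R\,(-z)^+$.

\section{The Cauchy problem}\label{se:cauchy}

A \emph{datum} is a measurable function $\rho_0:\R\to[0,R]$ together with a point $y_0\in\R$. A \emph{control} is a measurable function $u:\R^+\to[0,V]$.

\begin{definition}\label{def:sol}
A couple $(\rho,y)$ is a solution to~\eqref{eq:model} if:
\begin{enumerate}
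\item $\rho\in\C0(\R^+;\Ll(\R;[0,R]))$, $y\in\mathbf{W^{1,1}_{loc}}(\R^+)$, $\rho(0)=\rho_0$ and $y(0)=y_0$;
\item for all $\kappa\in[0,R]$ and all $\varphi\in\mathbf{C^1_c}(\R^2;\R^+)$,
\begin{multline}\label{eq:EC}
\int_{\R^+}\!\int_\R\big(|\rho-\kappa|\pt\varphi+\sgn(\rho-\kappa)(f(\rho)-f(\kappa))\px\varphi\big)\,dx\,dt
+\int_\R|\rho_0-\kappa|\varphi(0,x)\,dx\\
+2\int_{\R^+}\big(f(\kappa)-\dot y\kappa-F(\dot y)\big)^+\varphi(t,y(t))\,dt\ge0;
\end{multline}
\item for a.e.\ $t>0$, the traces $\rho_\pm$ exist and $f(\rho_\pm)-\dot y\rho_\pm\le F(\dot y)$;
\item for a.e.\ $t>0$, $\dot y=\min\{u,v(\rho_+)\}$.
\end{enumerate}
\end{definition}

\begin{remark}
This is \cite[Definition 3.1]{GGLP} without the requirements $\rho\in\C0(\R^+;\LL1)$ and $\tv(\rho(t))<\infty$. Our uniqueness theorem therefore applies to the solutions constructed there.
\end{remark}

\subsection{Representation of solutions}\label{sse:rep}

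We call a couple $(\rho,y)$ \emph{admissible} if $y$ is Lipschitz with $0\le\dot y\le V$, and $\rho\in\C0(\R^+;\Ll(\R;[0,R]))$ is a weak solution of~\eqref{eq:LWR} which satisfies the Kruzhkov entropy inequalities off the graph of $y$. Its \emph{potential} is the Lipschitz function $N$, defined up to a constant by
\[
\px N=-\rho,\qquad \pt N=f(\rho).
\]
We set $n(t)=N(t,y(t))$. Thus $n(t)-n(0)$ counts the cars that have overtaken the AV. Since $\pt N+w\px N\le L(w)$ a.e.\ for every $w$,
\begin{equation}\label{eq:sub}
N(t,x)\le N(s,\xi)+\Gamma(t-s,x-\xi)\qquad\text{for }0\le s\le t\text{ and }x,\xi\in\R.
\end{equation}

We use two classical facts, see \cite[Chapter 11]{Daf}. First, the Kruzhkov solution $\bar\rho$ of~\eqref{eq:LWR} with initial value $\rho(0)$ has the potential
\begin{equation}\label{eq:HL}
G(t,x)=\min_{\xi\in\R}\{N(0,\xi)+\Gamma(t,x-\xi)\}.
\end{equation}
For $t>0$, the points $\xi=x-tf'(\bar\rho(t,x_\pm))$ are minimizers, and Oleinik's estimate holds:
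\begin{equation}\label{eq:Ol}
f'(\bar\rho(t,x'))-f'(\bar\rho(t,x))\le\frac{x'-x}{t}\qquad\text{for }x<x'.
\end{equation}
In particular, $x\mapsto G(t,x)-x^2/(2\beta t)$ is concave.

Second, in an open set where $\rho$ is an entropy solution, it agrees locally with a Kruzhkov solution, by finite speed of propagation. From each point $(t,x)$ of this set at which $\rho(t,\cdot)$ is continuous there starts a backward characteristic of slope $f'(\rho(t,x))$. As long as it remains in the set, $\rho$ is constant along it and~\eqref{eq:sub} is an equality along it. Distinct characteristics do not meet in the set.

For an admissible couple, a backward characteristic ends on the line $t=0$ or on the graph of $y$. Together with~\eqref{eq:sub} and continuity, this gives the representation formula (cf.~\cite{CB})
\begin{equation}\label{eq:rep}
N(t,x)=\min\Big\{G(t,x),\ \min_{0\le s\le t}\big[n(s)+\Gamma(t-s,x-y(s))\big]\Big\}.
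\end{equation}
The inner minimum has a simple lower bound. Let $y,n$ be Lipschitz functions with $\dot y\le w$ and $\dot n\le q$ on $[0,t]$, and let $\kappa\in[0,R]$ satisfy $f(\kappa)-w\kappa\ge q$. Using this $\kappa$ in the definition of $\Gamma$, we get
\begin{equation}\label{eq:wedge}
n(s)+\Gamma(t-s,x-y(s))\ge n(t)-\kappa\,(x-y(t))\qquad\text{for }0\le s\le t,\ x\in\R.
\end{equation}

The next two lemmas are proved in Appendix~\ref{app}. The second is the analogue of the trace formulation in~\cite{AGS}.

\begin{lemma}\label{le:trace}
If $(\rho,y)$ is admissible, then for a.e.\ $t>0$ the traces $\rho_\pm(t)$ exist and
\begin{equation}\label{eq:RH}
\dot n=f(\rho_\pm)-\dot y\rho_\pm=\rho_\pm\,(v(\rho_\pm)-\dot y).
\end{equation}
\end{lemma}

\begin{lemma}\label{le:char}
A couple $(\rho,y)$ with the prescribed initial values is a solution if and only if it is admissible and, for a.e.\ $t>0$,
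\[
\dot y=\min\{u,v(\rho_+)\},\qquad \dot n\le F(\dot y),\qquad \dot n=F(\dot y)\ \text{ if }\rho_->\rho_+.
\]
If an admissible couple satisfies $\rho_-\le\rho_+$ a.e., then $\rho$ is a Kruzhkov solution.
\end{lemma}

In particular, solutions can be restarted and concatenated in time. By~\eqref{eq:RH}, every solution satisfies, for a.e.\ $t$,
\begin{equation}\label{eq:compl}
0\le\dot y\le u,\qquad 0\le\dot n\le F(u),\qquad \dot n=0\ \text{ if }\dot y<u.
\end{equation}
The following lemma shows when the waves just ahead of the AV come from the initial line.

\begin{lemma}\label{le:old}
Let $(\rho,y)$ be admissible, and let $t>0$ be such that $\rho_+(t)$ exists. Suppose that, for some $q<L(f'(\rho_+(t)))$,
\[
n(t)-n(s)\le q\,(t-s)\qquad\text{for all }s\in[0,t].
\]
Then $N(t,\cdot)=G(t,\cdot)$ on $[y(t),y(t)+\eps]$ for some $\eps>0$.
\end{lemma}

\begin{proof}
Let $x>y(t)$ be a continuity point of $\rho(t,\cdot)$, so close to $y(t)$ that $L(f'(\rho(t,x)))>q$. If its backward characteristic ended on the graph of $y$ at a time $s$, we would have
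\[
n(t)\ge N(t,x)=n(s)+(t-s)L(f'(\rho(t,x)))>n(s)+q(t-s),
\]
a contradiction. So it ends on the initial line, and $N(t,x)=G(t,x)$. We conclude by continuity.
\end{proof}

\subsection{Existence of a solution}\label{sse:exist}

\begin{theorem}\label{th:exist}
Assume \textup{(F)}.
\begin{enumerate}[label=\textup{(\roman*)}]
\item For every datum and every control, problem~\eqref{eq:model} has a solution.
\item Let $(\rho_\nu,y_\nu)$ be solutions with data $(\rho_{0,\nu},y_{0,\nu})$ and controls $u_\nu$. Suppose that $\rho_{0,\nu}\to\rho_0$ weakly$^*$ in $\LL\infty$, $y_{0,\nu}\to y_0$, and $u_\nu\to u$ in $\Ll(\R^+)$. Then there is a solution $(\rho,y)$ with datum $(\rho_0,y_0)$ and control $u$ such that, along a subsequence,
\[
\rho_\nu\to\rho\ \text{ in }\C0(]0,+\infty[;\Ll(\R)),\qquad y_\nu\to y\ \text{ in }\mathbf{W^{1,1}}([0,T])\text{ for all }T>0.
\]
If $\rho_{0,\nu}\to\rho_0$ in $\Ll$, then $\rho_\nu\to\rho$ in $\C0([0,T];\Ll(\R))$ for all $T>0$.
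\end{enumerate}
\end{theorem}

We first treat constant controls, by a scheme of catching-up type in which $G$ is an obstacle.

\begin{lemma}\label{le:const}
If $u\in[0,V[$ is constant, then~\eqref{eq:model} has a solution for every datum.
\end{lemma}

\begin{proof}
Let $\bar\rho$ be the Kruzhkov solution with initial value $\rho_0$, and $G$ its potential. For $h>0$, set $Y_0=y_0$, $Z_0=G(0,y_0)$ and
\begin{align*}
Y_{m+1}&=\max\{x\in[Y_m,Y_m+uh]:\ G((m+1)h,x)\ge Z_m\},\\
Z_{m+1}&=\min\{Z_m+F(u)h,\ G((m+1)h,Y_{m+1})\}.
\end{align*}
This is well defined because $\pt G\ge0$. Along a sequence $h\to0$, the piecewise affine interpolants converge locally uniformly to functions $y,n$ with
\[
0\le\dot y\le u,\qquad 0\le\dot n\le F(u),\qquad n(t)\le G(t,y(t)).
\]
On the open set where the last inequality is strict, $(\dot y,\dot n)=(u,F(u))$. We claim that
\begin{equation}\label{eq:lower}
\dot y(t)\ge\min\{u,v(\bar\rho(t,y(t)_+))\}\qquad\text{for a.e. }t>0.
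\end{equation}
By semiconcavity,
\[
\bar\rho(t,x_+)=\inf_{z>0}\Big\{\frac{G(t,x)-G(t,x+z)}{z}+\frac{z}{2\beta t}\Big\},
\]
so this function is upper semicontinuous for $t>0$. Let $w\ge0$ be smaller than the right-hand side of~\eqref{eq:lower}. Near $(t,y(t))$ we then have $v(\bar\rho)>w$, so $G$ is non-decreasing along lines of slope $w$. Thus $Y_{m+1}\ge Y_m+wh$ when $h$ is small and $mh$ is near $t$. This proves~\eqref{eq:lower}.

Define $N$ by~\eqref{eq:rep}. It is Lipschitz, $N(0,\cdot)=G(0,\cdot)$, and $\rho:=-\px N$ takes values in $[0,R]$. Let $(\bar t,\bar x)$ be a point off the graph of $y$, and put $\bar s=(\bar t-\eta)^+$ with $\eta>0$ small. For $(t,x)$ near $(\bar t,\bar x)$ and $s\in[\bar s,t]$, the bracket in~\eqref{eq:rep} equals $n(s)+R(y(s)-x)^+$, which is non-decreasing in $s$. So the minimum can be restricted to $s\le\bar s$. Since the Hopf--Lax semigroup commutes with infima, $N$ coincides near $(\bar t,\bar x)$ with the Hopf--Lax evolution of $N(\bar s,\cdot)$. It follows that $\pt N=f(\rho)$ a.e., and that $(\rho,y)$ is admissible.

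Choose $\kappa$ with $f(\kappa)-u\kappa\ge F(u)>0$, so that $v(\kappa)>u$. By~\eqref{eq:wedge}, $N(t,y(t))=n(t)$. We check the conditions of Lemma~\ref{le:char} at a.e.\ $t$.

If $n(t)<G(t,y(t))$, then~\eqref{eq:wedge} gives $\rho_+\le\kappa$. Hence $\dot y=u=\min\{u,v(\rho_+)\}$ and $\dot n=F(\dot y)$.

If $n(t)=G(t,y(t))$, then $N\le G$ gives
\begin{equation}\label{eq:contact}
\rho_-(t)\le\bar\rho(t,y(t)_-)\le\bar\rho(t,y(t)_+)\le\rho_+(t).
\end{equation}
So $\dot y\ge\min\{u,v(\rho_+)\}$ by~\eqref{eq:lower}. The reverse inequality follows from $\dot y\le u$, $\dot n\ge0$ and~\eqref{eq:RH}. Finally, $\dot n\le F(u)\le F(\dot y)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exist}]
By Lemma~\ref{le:const}, solutions exist for piecewise constant controls with values in $[0,V[$. These controls are dense in $\Ll$, so (i) follows from (ii). We prove (ii).

\textbf{Step 1: compactness.} Normalize $N_\nu(0,0)=0$. Along a subsequence, $N_\nu\to N$ and $y_\nu\to y$ locally uniformly. Set $\rho=-\px N$. Near a point off the graph of $y$ with $t>0$, and for large $\nu$, the density $\rho_\nu$ agrees with a Kruzhkov solution started at a fixed earlier time. So the $N_\nu$ are uniformly semiconcave in $x$ there. Consequently $\rho_\nu(t_\nu)\to\rho(t)$ in $\Ll$ whenever $t_\nu\to t>0$.

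Near a point $(0,x)$ with $x\ne y_0$, we have $N_\nu=G_\nu$ for large $\nu$, and hence $N=G$. This gives the continuity of $\rho$ at $t=0$. If the data converge strongly, it also gives convergence up to $t=0$, by $\LL1$ contraction.

Thus $(\rho,y)$ is admissible. The bounds $\dot y\le u$ and $0\le\dot n\le F(u)$ pass to the limit. By~\eqref{eq:RH}, they imply point 3 of Definition~\ref{def:sol} and
\begin{equation}\label{eq:upper}
\dot y\le\min\{u,v(\rho_+)\}\quad\text{a.e.}
\end{equation}

\textbf{Step 2: a lower bound on the speeds.} By the Hardy--Littlewood maximal inequality, the functions
\[
m_\nu(t)=\sup_{0\le s<t}\frac1{t-s}\int_s^t|u_\nu-u|
\]
tend to $0$ in measure on bounded intervals. After a further extraction, $m_\nu\to0$ and $u_\nu\to u$ a.e. Fix a Lebesgue point $t>0$ of $u$ at which these convergences hold, $\rho_+(t)$ exists, and every $y_\nu$ satisfies its ODE. We claim that
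\begin{equation}\label{eq:liminf}
\liminf_{\nu\to\infty}\dot y_\nu(t)\ge\min\{u(t),v(\rho_+(t))\}.
\end{equation}
Suppose that $\dot y_\nu(t)\to w<u(t)$ along a subsequence. Then $r_\nu:=\rho_\nu(t,y_\nu(t)_+)$ converges to $r=v^{-1}(w)$. Since $f'(r)\le w<V$,
\[
L(f'(r))\ge L(w)>F(w)\ge F(u(t)).
\]
Choose $q$ with $F(u(t))<q<L(f'(r))$. By the choice of $t$, there is $\eta\in\,]0,t[$ such that, for all large $\nu$,
\[
n_\nu(t)-n_\nu(s)\le\int_s^tF(u_\nu)\le q\,(t-s)\qquad\text{for all }s\in[t-\eta,t].
\]
Apply Lemma~\ref{le:old} with initial time $t-\eta$. The corresponding Hopf--Lax solution lies above $N_\nu(t,\cdot)$, agrees with it just to the right of $y_\nu(t)$, and is semiconcave. Hence
\[
N_\nu(t,x)\le n_\nu(t)-r_\nu\,(x-y_\nu(t))+\frac{(x-y_\nu(t))^2}{2\beta\eta}\qquad\text{for all }x\in\R.
\]
Letting $\nu\to\infty$ and then $x\downarrow y(t)$, we get $\rho_+(t)\ge r$, that is, $w\ge v(\rho_+(t))$. This proves~\eqref{eq:liminf}.

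\textbf{Step 3: conclusion.} We have $\int_0^T\dot y_\nu\to\int_0^T\dot y$. By Fatou's lemma and~\eqref{eq:liminf}, equality holds in~\eqref{eq:upper}. Moreover $(\dot y-\dot y_\nu)^+\to0$ a.e., so
\[
\int_0^T|\dot y_\nu-\dot y|=\int_0^T(\dot y_\nu-\dot y)+2\int_0^T(\dot y-\dot y_\nu)^+\longrightarrow0.
\]
We can now pass to the limit in~\eqref{eq:EC} for test functions supported in $t>0$. General test functions follow by the continuity of $\rho$ at $t=0$.
\end{proof}

\subsection{Uniqueness and continuous dependence}\label{sse:unique}

\begin{theorem}\label{th:unique}
Assume \textup{(F)}. Let $u$ be a control such that, for each $t_0\ge0$, one of the following holds:
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item $u$ has bounded variation on some interval $]t_0,t_0+\eta[$, and $u({t_0}_+)<V$;
\item the limit $u({t_0}_+)$ exists, $u({t_0}_+)<V$, and \textup{(M)} holds;
\item $u=V$ on some interval $]t_0,t_0+\eta[$.
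\end{enumerate}
Then, for every datum, problem~\eqref{eq:model} has exactly one solution.
\end{theorem}

The proof is local in time. Suppose that $u(0_+)$ exists and is smaller than $V$. Since $\alpha<1$, we can choose $T>0$ and constants $\lu,\uu\in[0,V[$ such that
\begin{equation}\label{eq:range}
\lu\le u\le\uu\ \text{ on }]0,T],\qquad c:=L(\uu)-F(\lu)>0,\qquad R\,(\uu-\lu)\le F(\uu).
\end{equation}
We say that the AV is \emph{free} at time $t$ if $n(t)<G(t,y(t))$, and \emph{in contact} if $n(t)=G(t,y(t))$. It is \emph{slowed} if $\dot y(t)<u(t)$.

\begin{lemma}\label{le:phases}
Under~\eqref{eq:range}, every solution has the following properties for a.e.\ $t\in\,]0,T[$.
\begin{enumerate}
\item If the AV is free, then $\dot y=u$ and $\dot n=F(u)$.
\item If the AV is slowed, then $N(t,\cdot)=G(t,\cdot)$ on some interval $[y(t),y(t)+\eps]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $c>0$, the $\kappa$ with $f(\kappa)-\uu\kappa\ge F(\lu)$ form an interval of positive length. At a free time, \eqref{eq:rep} and~\eqref{eq:wedge} give $N(t,x)\ge n(t)-\kappa(x-y(t))$ for $x$ near $y(t)$. So $\rho_+\le\kappa\le\rho_-$ for all these $\kappa$, and $\rho_+<\rho_-$. By Lemma~\ref{le:char}, $\dot n=F(\dot y)>0$, and then $\dot y=u$ by~\eqref{eq:compl}.

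At a slowed time, $f'(\rho_+)\le v(\rho_+)<\uu$. Hence Lemma~\ref{le:old} applies with $q=F(\lu)$.
\end{proof}

In the rest of this subsection, $(\rho^1,y^1)$ and $(\rho^2,y^2)$ are two solutions with the same datum and control. We normalize $N^1(0,\cdot)=N^2(0,\cdot)$, so that they share the same $G$. By~\eqref{eq:rep}, they coincide on $[0,T]$ as soon as $(y^1,n^1)=(y^2,n^2)$ there.

\begin{prop}\label{pr:BV}
If \textup{(U1)} holds at $t_0=0$, the two solutions coincide for small times.
\end{prop}

\begin{proof}
Take $u$ left-continuous on $]0,T]$, and set
\[
\theta=\tv(u;]0,T[),\qquad D=\max_{[0,T]}\big(|n^1-n^2|+R\,|y^1-y^2|\big).
\]
Keeping $\lu$ and $\uu$ fixed, we can make $\theta$ arbitrarily small by reducing $T$. It therefore suffices to prove that $D\le C\theta D$. Here and below, $C$ depends only on $f,\alpha,\lu,\uu$.

\textbf{Step 1: the waves of one AV hardly affect the other.} Define
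\[
S(t)=\big(n^1(t)-N^2(t,y^1(t))\big)^+,\qquad E=\{t\in\,]0,T[\,:\ S(t)>0,\ \dot y^1(t)<u(t)\}.
\]
We claim that
\begin{equation}\label{eq:S}
\max_{[0,T]}S+|E|\le C\theta D.
\end{equation}
Suppose that $S(t)>0$. Then $N^2(t,y^1(t))<n^1(t)\le G(t,y^1(t))$. By~\eqref{eq:rep}, there is $s\in[0,t]$ such that
\begin{equation}\label{eq:Ss}
S(t)=n^1(t)-n^2(s)-\Gamma(t-s,y^1(t)-y^2(s)).
\end{equation}
The second AV is free at time $s$. Otherwise~\eqref{eq:sub}, applied to $G$, would make the right-hand side non-positive. In particular $s>0$. Moreover,
\[
n^1(t)\le n^1(s)+(t-s)F(\lu),\qquad
\Gamma(t-s,y^1(t)-y^2(s))\ge(t-s)L(\uu)-R\,|y^1(s)-y^2(s)|.
\]
Inserting these bounds in~\eqref{eq:Ss}, we obtain $t-s\le D/c$.

We now move both times backwards by the same small amount $h>0$. By~\eqref{eq:sub},
\[
S(t-h)\ge n^1(t-h)-n^2(s-h)-\Gamma(t-s,y^1(t-h)-y^2(s-h)).
\]
The second AV is free near $s$, so by Lemma~\ref{le:phases} the left derivatives of $y^2$ and $n^2$ at $s$ are $u(s)$ and $F(u(s))$. Subtract the last inequality from~\eqref{eq:Ss}, divide by $h$ and let $h\to0$. For a.e.\ $t$ with $S(t)>0$, we get
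\begin{align*}
\dot S(t)&\le\dot n^1(t)-F(u(s))+R\,(\dot y^1(t)-u(s))^+\\
&\le\dot n^1(t)-F(u(t))+2R\,|u(t)-u(s)|.
\end{align*}
By~\eqref{eq:compl}, $\dot n^1\le F(u)$, and $\dot n^1=0$ on $E$. Also $\dot S=0$ a.e.\ on $\{S=0\}$. Hence, for a.e.\ $t\in\,]0,T[$,
\[
\dot S(t)+F(\uu)\mathbf 1_E(t)\le2R\ \tv\big(u;[t-D/c,t]\,\cap\,]0,T[\big).
\]
By Fubini's theorem, the right-hand side has integral at most $2R\theta D/c$. Since $S(0)=0$, this proves~\eqref{eq:S}.

\textbf{Step 2: the distance between the AVs.} Let $k(t)=v^{-1}(u(t))$. Then $k\ge k_0:=v^{-1}(\uu)>0$ and $\tv(k;]0,T[)\le2\theta/\beta$. Write $\rho\vee\kappa=\max\{\rho,\kappa\}$ and
\[
Q(\rho,\kappa,w)=(\rho\vee\kappa)\big(v(\rho\vee\kappa)-w\big).
\]
Let $]t_1,t_2[$ be a connected component of $\{t\in\,]0,T[\,:y^1(t)<y^2(t)\}$, so that $y^1(t_1)=y^2(t_1)$. For constant $\kappa$, the entropy inequality and~\eqref{eq:LWR} give $\pt(\rho^2\vee\kappa)+\px f(\rho^2\vee\kappa)\le0$ in $\{x<y^2(t)\}$. Therefore, in the sense of distributions on $]t_1,t_2[$,
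\[
\frac{d}{dt}\int_{y^1(t)}^{y^2(t)}\rho^2\vee\kappa\ dx\le Q(r,\kappa,\dot y^1)-Q(\rho^2_-,\kappa,\dot y^2),
\qquad r(t):=\rho^2(t,y^1(t)_+).
\]
Use this on each interval of a partition of $[t_1,t]$, with $\kappa$ equal to the value of $k$ at the right endpoint. Replacing $\kappa$ by $\kappa'$ changes the integral by at most $|\kappa-\kappa'|D/R$. Since $k$ is continuous a.e., refining the partition gives
\begin{equation}\label{eq:gap}
k_0\,(y^2(t)-y^1(t))\le\frac{2\theta D}{\beta R}+\int_{t_1}^t\big[Q(r,k,\dot y^1)-Q(\rho^2_-,k,\dot y^2)\big]\,ds.
\end{equation}
The term $Q(\rho^2_-,k,\dot y^2)$ equals either $k\,(u-\dot y^2)$ or $\dot n^2$, so it is non-negative.

We claim that $Q(r,k,\dot y^1)\le0$ a.e.\ outside $E$. This is clear if $\dot y^1=u=v(k)$. Otherwise the first AV is slowed and $S=0$. By Lemma~\ref{le:phases}, $N^2\le G=N^1$ just to the right of $y^1$, while $S=0$ means that $N^2\ge N^1$ at $y^1$. Hence $r\ge\rho^1_+$, and $v(r\vee k)\le v(\rho^1_+)=\dot y^1$, as claimed.

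On $E$ we use $Q\le RV$. Then~\eqref{eq:S} and~\eqref{eq:gap} yield $y^2-y^1\le C\theta D$ on $[0,T]$.

\textbf{Step 3: conclusion.} Exchanging the two solutions, we get $|y^1-y^2|\le C\theta D$. Also,
\[
n^1-n^2\le S+R\,|y^1-y^2|\le C\theta D,
\]
and the same bound holds for $n^2-n^1$. Thus $D\le C\theta D$.
\end{proof}

By restarting, Proposition~\ref{pr:BV} gives global uniqueness for constant controls smaller than $V$. We use this in the next proof.

\begin{prop}\label{pr:M}
If \textup{(U2)} holds at $t_0=0$, the two solutions coincide for small times.
\end{prop}

\begin{proof}
Choose $T$ as in~\eqref{eq:range}, and set
\[
\omega(t)=\sup_{0<s\le t}\frac{(y^2(s)-y^1(s))^+}{s}.
\]

\textbf{Step 1: $\omega(0_+)=0$.} Otherwise $y^2(h_\nu)-y^1(h_\nu)\ge\eps h_\nu$ for some $\eps>0$ and some sequence $h_\nu\downarrow0$. For $i=1,2$, the rescaled couples
\[
\big(\rho^i(h_\nu t,\,y_0+h_\nu x),\ (y^i(h_\nu t)-y_0)/h_\nu\big)
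\]
are solutions with a common datum and the control $u(h_\nu t)$. By Theorem~\ref{th:exist}(ii), subsequences converge to two solutions with a common datum and the constant control $u(0_+)$. They differ at $t=1$, which is impossible.

\textbf{Step 2: $\dot y^2-\dot y^1\le\omega$ a.e.\ on $\{y^1<y^2\}$.} We may assume that the first AV is slowed at time $t$. By Lemma~\ref{le:phases} it is in contact, and $\dot y^1(t)=v(r)$ with $r=\bar\rho(t,y^1(t)_+)$. It suffices to find $r'\in[0,R]$ such that
\begin{equation}\label{eq:rprime}
\dot y^2(t)\le v(r'),\qquad f'(r')\le f'(r)+\omega(t).
\end{equation}
Indeed, if $r'\ge r$ then $v(r')\le v(r)$. If $r'<r$, then (M) gives $v(r')-v(r)\le f'(r')-f'(r)$.

If the second AV is in contact at time $t$, take $r'=\bar\rho(t,y^2(t)_+)$ and use~\eqref{eq:contact} and~\eqref{eq:Ol}.

If it is free, let $s\in[0,t[$ be its last contact time. By Lemma~\ref{le:phases} and~\eqref{eq:compl}, on $[s,t]$ the function $n^1-n^2$ is non-increasing and $y^2-y^1$ is non-decreasing. Hence
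\[
0\le\int_{y^1(t)}^{y^2(t)}\bar\rho(t,x)\,dx<n^1(t)-n^2(t)\le n^1(s)-n^2(s)\le\int_{y^1(s)}^{y^2(s)}\bar\rho(s,x)\,dx.
\]
It follows that $y^1(s)<y^2(s)$ and $s>0$. Put $x_\lambda=(1-\lambda)y^1+\lambda y^2$. The interval of integration at time $s$ is not longer than the one at time $t$, so $\bar\rho(t,x_\lambda(t))<\bar\rho(s,x_\lambda(s))$ for some $\lambda\in\,]0,1[$. Take $r'=\bar\rho(s,y^2(s)_-)$. Using~\eqref{eq:Ol} at the times $s$ and $t$, we find
\begin{align*}
f'(r')&\le f'(\bar\rho(s,x_\lambda(s)))+(1-\lambda)\,\omega(t)\\
&\le f'(\bar\rho(t,x_\lambda(t)))+(1-\lambda)\,\omega(t)\le f'(r)+\omega(t).
\end{align*}
The point $\xi=y^2(s)-sf'(r')$ is a minimizer in~\eqref{eq:HL} at $(s,y^2(s))$. Using the same $\xi$ at time $s+h$, we get
\[
n^2(s+h)\le G(s+h,y^2(s+h))\le n^2(s)+hf(r')-r'\,(y^2(s+h)-y^2(s))+o(h).
\]
Since the second AV is free after $s$, this implies $F(\uu)\le r'(v(r')-\lu)$. By~\eqref{eq:range}, $v(r')\ge\uu\ge\dot y^2(t)$. So~\eqref{eq:rprime} holds.

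\textbf{Step 3: conclusion.} If $\omega(T)>0$, then by Step 1 the supremum defining it is attained at some $t\in\,]0,T]$. Steps 1 and 2 give
\[
t\,\omega(T)=y^2(t)-y^1(t)\le\int_0^t\omega(s)\,ds<t\,\omega(T),
\]
a contradiction. Thus $y^2\le y^1$, and $y^1=y^2$ by symmetry. Wherever $n^2<n^1$, the second AV is therefore free, so $\dot n^2=F(u)\ge\dot n^1$. Hence $n^1\le n^2$, and $n^1=n^2$ by symmetry.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:unique}]
If two solutions differ, there is a largest $t_0$ such that they coincide on $[0,t_0]$. After restarting, we may assume that $t_0=0$. Propositions~\ref{pr:BV} and~\ref{pr:M} exclude (U1) and (U2).

Under (U3), each solution has $\dot n=0$ on $]0,\eta[$, by~\eqref{eq:compl}. If $\rho_->\rho_+$, then $F(\dot y)=0$, so $\dot y=V$, and~\eqref{eq:RH} gives $\rho_-=0$, which is absurd. By Lemma~\ref{le:char}, $\rho^1=\rho^2=\bar\rho$ on $[0,\eta]$. Since $n^1=n^2$, the density vanishes between the two AVs. So the one behind has speed $V$, and the gap cannot grow. Thus $y^1=y^2$ on $[0,\eta]$, contradicting the choice of $t_0$.
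\end{proof}

\begin{corollary}
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $u$ satisfies the hypotheses of Theorem~\ref{th:unique}, then the whole sequence converges in Theorem~\ref{th:exist}\textup{(ii)}. No regularity of the $u_\nu$ is required.
\item The controls for which~\eqref{eq:model} has a unique solution for every datum form a dense $G_\delta$ subset of $\Ll(\R^+;[0,V])$.
\end{enumerate}
\end{corollary}

\begin{proof}
Point (i) follows from the uniqueness of the limit. For (ii), let $\mathcal E_j$, $j\ge1$, be the set of controls for which some datum with $y_0=0$ has two solutions satisfying $\max_{[0,j]}(|y^1-y^2|+|n^1-n^2|)\ge1/j$. This set is closed, by Theorem~\ref{th:exist}(ii) and the weak$^*$ compactness of the initial densities. It contains no piecewise constant control, so it is nowhere dense. By~\eqref{eq:rep} and translation invariance, the set in (ii) is the complement of $\bigcup_j\mathcal E_j$, and Baire's theorem applies.
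\end{proof}

\section{Examples of non-uniqueness}\label{se:non}

In each of the following examples, (U1) holds at every $t_0>0$.

\begin{theorem}\label{th:non}
Let $f$ satisfy \textup{(F)} and let $\alpha\in\,]0,1[$. Problem~\eqref{eq:model} has two solutions with different AV trajectories in each of the following cases.
\begin{enumerate}[label=\textup{(\alph*)}]
\item For some Riemann datum and some control which takes three values in $[0,V[$ and whose jumps accumulate only at $t=0$.
\item For some $\rho_0$ and $u$ with compact support and bounded variation, and with $u(0_+)=V$. Here the two densities also differ, belong to $\C0(\R^+;\LL1(\R))$, and have uniformly bounded total variation.
\item If \textup{(M)} fails: for some datum and some control such that $\sup u<V$ and $u(0_+)$ exists.
\end{enumerate}
\end{theorem}

We write $P_\kappa(t,x)=f(\kappa)t-\kappa x$ for the potential of the constant density $\kappa$. Solutions are verified by means of Lemma~\ref{le:char}.

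\subsection{Amplification of a gap}

In this subsection, the constants in $\lesssim$ and $\asymp$ depend only on $f$ and $\alpha$. Given $a\in\,]0,V]$, set $w=V-a$ and $g(\kappa)=f(\kappa)-w\kappa$. Let $l$ be the maximum point of $g$, and let $p,r$ be the two roots of $g=F(w)$, with $0<p<l<r$. Let $\sigma$ be the speed of the shock $(l,r)$. By (F), $l\asymp a$ and $g(l)-g(\kappa)\asymp(\kappa-l)^2$. Hence $L(w)\asymp a^2$ and
\[
r\asymp r-l\asymp a,\qquad w-\sigma=\frac{(1-\alpha)L(w)}{r-l}\asymp a,\qquad v(r)-w=\frac{F(w)}r\asymp a.
\]
Fix $C_0$ such that $r\le C_0a$ for all $a$. Since $f(\kappa)-u\kappa\le(V-u)\kappa$ and $F(u)\asymp(V-u)^2$, there is $K\ge1$, independent of $a$, such that
\begin{equation}\label{eq:passive}
u\le f'(\kappa)-a\ \text{ and }\ f(\kappa)-u\kappa\le F(u)\qquad\text{if }\kappa\le C_0a\text{ and }0\le u\le V-Ka.
\end{equation}
With such a control, the AV travels at speed $u$ through any Kruzhkov solution bounded by $C_0a$ and leaves it unchanged. From now on $a\le V/K$, and we use the three controls
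\[
u_s=V-Ka,\qquad w,\qquad u_f=v(p)<V.
\]

\begin{lemma}\label{le:amp}
Let $\bar\rho$ be the shock $(l,r)$ along $x=\sigma t$. There are constants $C=C(f,\alpha)\ge1$ and $\Lambda=\Lambda(f,\alpha,a)\ge4$ with the following property. For each $\delta>0$ there exist a time $\tau\le C\delta/a$, a control on $[0,\tau]$ with values in $\{u_s,w,u_f\}$ and at most $C$ jumps, and two corresponding solutions such that:
\begin{enumerate}
\item $y^1(0)=-\delta$ and $y^2(0)=0$, while $y^1(\tau)=w\tau$ and $y^2(\tau)=w\tau-\Lambda\delta$;
\item $\rho^2=\bar\rho$, while $\rho^1(0)=\bar\rho(0)$, $\rho^1(\tau)=\bar\rho(\tau)$, and $\tv(\rho^1(t))\le3r$ for all $t$;
\item both trajectories, and the support of $\rho^1-\bar\rho$, lie in $\{\sigma t-\delta\le x\le wt+\delta\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The potential of $\bar\rho$ is $G=\min\{P_l,P_r\}$. Set $d=(r-l)\delta$ and $d'=(l-p)\delta$.

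\textbf{Step 1: creating a pocket.} On an interval $[0,T_1]$, to be chosen below, take $u=w$, $y^1=wt-\delta$ and $y^2=wt$. The second AV lies in the density $r$, with relative flux $F(w)$, so it leaves $\bar\rho$ unchanged. For the first one, define
\[
N^1=\min\{G,W\},\qquad W=\max\{P_r-d,\ P_p+d'\}.
\]
At $t=0$ we have $W\ge P_l$, so $N^1=G$. Along $y^1$, both affine functions in $W$ equal $l\delta+F(w)t$, which is smaller than $G$ for $t>0$. So $\rho^1$ has the jump $(r,p)$ along $y^1$, with $\dot n^1=F(w)$. All its other jumps are increasing, and therefore entropic.

For $t\ge T_1$, continue $\rho^1$ as a Kruzhkov solution. Then still $N^1=\min\{G,W\}$, where $W$ is now the potential of a centered rarefaction:
\[
W(t,x)=n^1(T_1)+\max_{p\le\kappa\le r}\big\{(t-T_1)f(\kappa)-\kappa\,(x-y^1(T_1))\big\}.
\]
At all times,
\[
W\ge P_r-d,\qquad W\ge P_p+d'=P_r+(r-p)(x-wt)+d'.
\]
Hence $N^1=G$ for $x\le\sigma t-\delta$, and also in a neighborhood of $\{x\ge wt\}$. The bound $\tv(\rho^1(t))\le3r$ is clear for $t\le T_1$ and persists afterwards.

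\textbf{Step 2: crossing the pocket repeatedly.} For $t\ge T_1$, put $H=\min\{P_r,W\}$ and $\gamma(t)=y^1(T_1)+f'(r)(t-T_1)$. The function $H$ is the potential of a Kruzhkov solution with values in $[p,r]$, and
\begin{equation}\label{eq:H}
H=P_r-d\ \text{ for }x\le\gamma(t),\qquad H=P_r\ \text{ for }x\ge wt.
\end{equation}
In $\{x>\sigma t\}$ we have $N^1=H$ and $G=P_r$. We let the first AV move in $H$ and the second in $P_r$, and check afterwards that both stay in this region. Starting at $T_1$, we alternate two moves.

\emph{Forward move.} Take $u=u_f$ until $y^1$ reaches the line $x=wt$. All densities are at least $p$, so each AV follows a level curve of its potential. By~\eqref{eq:RH}, this curve solves the ODE, with zero relative flux. In particular $\dot y^1\ge v(r)=\dot y^2$. By~\eqref{eq:H}, $P_r(t,y^1(t))$ decreases by $d$ during the move, whereas $P_r(t,y^2(t))$ is constant. So $y^1-y^2$ increases by exactly $d/r$.

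\emph{Backward move.} Take $u=u_s$ until $y^1$ reaches $\gamma$. By~\eqref{eq:passive}, both AVs have speed $u_s\le f'(r)-a$, and $y^1-y^2$ does not change.

Fix an integer $m=m(f,\alpha)$ such that $m(r-l)/r\ge5$ for all $a$. Stop at the end $T_2$ of the $m$-th forward move. The difference $y^1-y^2$ has then grown monotonically from $-\delta$ to $\Lambda\delta$, where
\[
\Lambda=m\,(r-l)/r-1\in[4,m].
\]
The interval $[\gamma(t),wt]$ has length at most $\delta+Ka(t-T_1)$. In each move, $y^1$ approaches its target line at a relative speed $\gtrsim a$. So a move starting at time $t$ lasts $\lesssim\delta/a+t-T_1$. It follows that $T_2-T_1\le C_1\delta/a$, with $C_1=C_1(f,\alpha)$ independent of $T_1$. On $[T_1,T_2]$, both AVs thus satisfy $y^i\ge wt-(1+KC_1+m)\delta$. They stay in $\{x>\sigma t\}$ if we choose
\[
T_1=(2+KC_1+m)\,\delta/(w-\sigma)\lesssim\delta/a.
\]

\textbf{Step 3: the shock absorbs the pocket.} For $t\ge T_2$, take $u=w$. Both AVs move at speed $w$ in the density $r$ and create no waves. Let $\kappa=(l+r)/2$. Then $W\ge P_\kappa-e$, where
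\[
e=(g(\kappa)-F(w))\,T_1+(\kappa-l)\,\delta\lesssim a\delta.
\]
By (F),
\[
P_\kappa\ge\tfrac12(P_l+P_r)+\tfrac\beta8(r-l)^2t\ge G+\tfrac\beta8(r-l)^2t.
\]
Hence $N^1=G$ at the time $\tau=\max\{T_2,\,8e/(\beta(r-l)^2)\}\lesssim\delta/a$.
\end{proof}

\subsection{Construction of the examples}

\begin{proof}[Proof of Theorem~\ref{th:non}\textup{(a)}]
Fix $a=V/K$. After the construction of Lemma~\ref{le:amp}, apply the control $u_s\le\sigma-a$ until the leading AV reaches the shock. This takes a time at most $K\tau$ and leaves $\bar\rho$ unchanged. We are then back in the initial configuration, with gap $\Lambda\delta$ and with the roles of the two AVs exchanged.

Concatenate these cycles along the shock $x=\sigma t$, with initial gaps $\dots,\Lambda^{-2},\Lambda^{-1},1$ in this order. Their durations are summable, so they fill an interval $]0,T]$. For $t>T$, take $u=u_s$. As $t\downarrow0$, both trajectories tend to $0$ and both densities tend to $\bar\rho(0)$ in $\Ll$. We obtain two different solutions with datum $(\bar\rho(0),0)$.
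\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:non}\textup{(b)}]
We perform each cycle on a different shock, with summable amplitudes. For $j\ge0$, set
\[
a_j=\frac{2^{-j}V}{40K},\qquad t_j=2^{-j},\qquad b_j=Ka_jt_j=4^{-j}b_0.
\]
Let $l_j,r_j,\Lambda_j$ correspond to $a_j$. Take $y_0=0$ and
\[
\rho_0=\sum_{j\ge0}\big(l_j\,\mathbf 1_{]-18b_j,-12b_j[}+r_j\,\mathbf 1_{]-12b_j,-6b_j[}\big).
\]
The intervals are disjoint, and $\tv(\rho_0)=2\sum_jr_j<\infty$. Let $\bar\rho$ be the Kruzhkov solution with this initial value.

In the coordinate $\xi=x-Vt$, all characteristic speeds are non-positive. By~\eqref{eq:passive}, those of densities at most $C_0a_j$ are at least $-Ka_j$. Therefore
\begin{equation}\label{eq:small}
\bar\rho\le C_0a_j\qquad\text{for }\xi>-18b_j,
\end{equation}
and $\bar\rho$ consists of the single shock $(l_j,r_j)$ in the region
\[
\Omega_j=\{t\le2t_j,\ -18b_j<\xi<-8b_j\}.
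\]
At time $t_j$, this shock lies in $-13b_j\le\xi\le-12b_j$.

Put $\delta_0=a_0/(2C)$ and $\delta_j=\delta_{j-1}/\Lambda_j\le4^{-j}\delta_0$. Then $\delta_j\le b_j$, and the time given by Lemma~\ref{le:amp} for $(a_j,\delta_j)$ satisfies $\tau_j\le t_j/2$. On $[t_j,t_j+\tau_j]$, apply the lemma at the $j$-th shock. By its point 3, the construction takes place in $-15b_j\le\xi\le-11b_j$, which is inside $\Omega_j$. Elsewhere we keep the density $\bar\rho$. At the end, both densities equal $\bar\rho$, the gap is $\Lambda_j\delta_j$, and the leading AV lies in $-14b_j\le\xi\le-12b_j$.

For $j\ge1$, on $[t_j+\tau_j,t_{j-1}]$ use the constant speed $u_j$ that brings the leading AV onto the $(j-1)$-th shock at time $t_{j-1}$. The decrease in $\xi$ is between $34b_j$ and $40b_j$, and the duration is between $t_j/2$ and $t_j$. Hence
\[
Ka_{j-1}\le34Ka_j\le V-u_j\le80Ka_j\le V.
\]
Both AVs stay in $\xi>-18b_{j-1}$. By~\eqref{eq:small} and~\eqref{eq:passive}, the control $u_j$ moves them at speed $u_j$ without changing $\bar\rho$. At time $t_{j-1}$ the gap is $\delta_{j-1}$, so the next cycle can start, with the roles exchanged. After the cycle $j=0$, take $u=0$, which again leaves $\bar\rho$ unchanged.

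On $[t_j,t_{j-1}]$ the control has at most $C+2$ jumps and satisfies $0<V-u\le80Ka_j$. So it has bounded variation, and $u(0_+)=V$. As $t\downarrow0$, both trajectories tend to $0$ and both densities tend to $\rho_0$ in $\LL1$. The total variation of the densities is at most $\tv(\rho_0)+3R$. The trajectories differ at every $t_j$, and the densities differ just after $t_j$.
\end{proof}

In the last example the AV creates no waves. The instability comes from rarefaction fans, in which nearby cars separate faster than linearly in time when (M) fails.

\begin{proof}[Proof of Theorem~\ref{th:non}\textup{(c)}]
Since (M) fails, there are $k\in\,]0,R[$ and $\mu>0$ with $v'(k)/f''(k)>1+3\mu$. Constants may now also depend on $k$ and $\mu$. Set $c=v(k)-f'(k)>0$ and $x_j=j^{-1/\mu}$ for $j\ge1$, so that $x_{j-1}-x_j\asymp x_j^{1+\mu}$. The function
\[
G(t,x)=\inf_{j\ge1}\{-kx_j+\Gamma(t,x-x_j)\}
\]
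is the potential of a Kruzhkov solution $\bar\rho$. For $t>0$, its $j$-th term equals $P_k(t,x)+t\Psi((x-x_j)/t)$, where $\Psi(s)=L(s)+ks-f(k)$. The function $\Psi$ is convex, non-negative, and vanishes only at $f'(k)$. Hence only the indices $j$ and $j-1$ matter in the strip
\[
\Sigma_j=\{x_j\le x-f'(k)t\le x_{j-1}\},\qquad j\ge2,
\]
and this strip contains exactly one shock.

Consider the sector $|x-v(k)t|\le ct/2$, $0<t\le T$, with $T$ small. There the strips have width $\asymp t^{1+\mu}$. So $\bar\rho=k+O(t^\mu)$, and the shocks have speed $f'(k)+O(t^\mu)$. Between consecutive shocks, $\bar\rho$ is a centered rarefaction, and $\px v(\bar\rho)=v'(\bar\rho)/(tf''(\bar\rho))$. Thus, for some constant $C_2$,
\[
|v(\bar\rho)-v(k)|\le C_2t^\mu,\qquad \frac{1+3\mu}t\le\px v(\bar\rho)\le\frac{C_2}t\quad\text{between shocks}.
\]
Let $u^\pm(t)=v(k)\pm C_2t^\mu$, which belong to $]0,V[$ for $t\le T$. With the control $u^+$, an AV in the sector follows a level curve of $G$. With $u^-$, it moves at speed $u^-$, with relative flux $O(t^\mu)\le F(u^-)$. In both cases it leaves $\bar\rho$ unchanged, and it crosses strips and shocks at relative speed $c+O(t^\mu)$.

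Fix a small $\eps>0$. For large $\nu$, start two solutions at time $s_\nu=x_\nu/c$, with density $\bar\rho(s_\nu)$ and positions
\[
y^1=v(k)s_\nu,\qquad y^2=y^1+\eps s_\nu^{1+\mu}.
\]
Thus $y^1$ starts on the left edge of $\Sigma_\nu$. Under the controls $u^\pm$, both AVs remain in the sector up to time $T$. Let $\zeta(t)=(y^2-y^1)/t^{1+\mu}$. Each time $y^1$ enters a strip, choose the control for the crossing of that strip as follows.
\begin{itemize}
\item If $\zeta>\eps$ on entry, use $u^-$ throughout.
\item If $\zeta\le\eps$ on entry, use $u^-$ while a shock lies in $[y^1,y^2]$, and $u^+$ otherwise.
\end{itemize}
Under $u^-$ we have $\frac d{dt}\log\zeta=-(1+\mu)/t$. Under $u^+$ we have $2\mu/t\le\frac d{dt}\log\zeta\le C_2/t$. A crossing starting at time $t$ lasts $\asymp t^{1+\mu}$. So, for small $T$, $\zeta$ changes by at most a factor $2$ during a crossing.

In the first case, $\zeta$ decreases. In the second, at most two shocks are met, and $u^-$ is used for a time $\lesssim\eps t^{1+\mu}$. For small $\eps$, $\zeta$ is then larger on exit than on entry. By induction, $\eps/2\le\zeta\le2\eps$ at all entry times, and $\zeta\ge\eps/4$ on $[s_\nu,T]$.

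Call this control $u_\nu$, extend it by $v(k)$ for $t>T$, and continue both solutions by Theorem~\ref{th:exist}(i). Each crossing contains a bounded number of switches. So the total variation of $u_\nu$ on $[\eta,+\infty[$ is bounded uniformly in $\nu$, for each $\eta>0$. Shift time by $s_\nu\to0$, and apply Helly's theorem and Theorem~\ref{th:exist}(ii). In the limit we obtain a control $u$ and two solutions with datum $(\bar\rho(0),0)$. The control is locally BV on $]0,+\infty[$, equals $v(k)$ for $t>T$, and satisfies $|u(t)-v(k)|\le C_2t^\mu$. The trajectories satisfy $y^2(t)-y^1(t)\ge\eps t^{1+\mu}/4$ on $]0,T[$.
\end{proof}

\begin{appendices}

\section{Technical lemmas}\label{app}

\begin{proof}[Proof of Lemma~\ref{le:trace}]
Fix $t>0$ at which $y$ and $n$ are differentiable, and set $g(\kappa)=f(\kappa)-\dot y(t)\kappa$. We treat the right trace; the left one is analogous. For a continuity point $x>y(t)$ of $\rho(t,\cdot)$, let $s(x)\in[0,t[$ be the time at which its backward characteristic ends. Characteristics do not cross, so $s$ is non-increasing. Let $s_0=\lim_{x\downarrow y(t)}s(x)$.

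If $s_0<t$, then $x\mapsto x-(t-s_0)f'(\rho(t,x))$ is non-decreasing, and the trace exists.

Suppose that $s_0=t$. Take continuity points $x_m\downarrow y(t)$ with $\rho(t,x_m)\to r$, and put $h_m=t-s(x_m)$. From $x_m=y(t-h_m)+h_mf'(\rho(t,x_m))$ we get
\[
\frac{x_m-y(t)}{h_m}\longrightarrow g'(r)\ge0.
\]
By~\eqref{eq:sub}, the function $s\mapsto n(s)+\Gamma(t-s,x_m-y(s))$ is minimal at $s(x_m)$. Set $s=t-\tau h_m$, subtract $n(t)$, divide by $h_m$ and let $m\to\infty$. We find that
\[
\tau\longmapsto-\dot n(t)\,\tau+\Gamma\big(\tau,\,g'(r)+\dot y(t)\,\tau\big)
\]
is minimal at $\tau=1$. Its derivative there is $g(r)-\dot n(t)$. So $g(r)=\dot n(t)$ and $g'(r)\ge0$. By strict concavity these conditions determine $r$, and the trace exists.

Finally, for a.e.\ $z$, the function $t\mapsto N(t,y(t)+z)$ has derivative $(f(\rho)-\dot y\rho)(t,y(t)+z)$ for a.e.\ $t$. Integrating in time and letting $z\to0$ from either side gives~\eqref{eq:RH}.
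\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:char}]
A solution has $0\le\dot y\le V$, so the last term of~\eqref{eq:EC} vanishes for $\kappa=0$ and $\kappa=R$. These two inequalities show that $\rho$ is a weak solution. Hence every solution is admissible.

Now let $(\rho,y)$ be admissible, and write $g(\kappa)=f(\kappa)-\dot y\kappa$. By~\eqref{eq:RH}, the production of the entropy $|\rho-\kappa|$ along the graph of $y$ is
\[
J_\kappa=\big[\sgn(\rho_+-\kappa)-\sgn(\rho_--\kappa)\big]\,(\dot n-g(\kappa)).
\]
Split the test function by a cut-off in the variable $x-y(t)$ whose width tends to $0$. This shows that~\eqref{eq:EC} is equivalent to
\[
J_\kappa\le2\,(g(\kappa)-F(\dot y))^+\qquad\text{for a.e. }t\text{ and all }\kappa\in[0,R].
\]
Recall that $g$ is strictly concave and that $g(\rho_\pm)=\dot n$. If $\rho_-\le\rho_+$, then $J_\kappa\le0$ for every $\kappa$, which also proves the last assertion of the lemma. If $\rho_->\rho_+$, then $J_\kappa=2(g(\kappa)-\dot n)>0$ for $\kappa\in\,]\rho_+,\rho_-[$, and $J_\kappa=0$ for the other $\kappa$. In this case the condition is equivalent to $\dot n\ge F(\dot y)$. Since point 3 of Definition~\ref{def:sol} reads $\dot n\le F(\dot y)$, the lemma follows.
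\end{proof}

\end{appendices}

\end{document}
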